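# A short computation of the Čech cohomology of Morse boundaries of cusped groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravanti, Karrer, Sisto and Zbinden studied the Čech cohomology of the Morse boundary of a relatively hyperbolic group with virtually nilpotent peripheral subgroups and Bowditch boundary $S^{n-1}$. We give a short proof of their main theorem, by applying Alexander duality to unions of shadows of horoballs. The proof works in all degrees and with all coefficients, and so also answers two of their questions.

## 1. Introduction

Throughout, $\check H^*$ is reduced Čech cohomology, $\tilde H_*$ is reduced singular homology, and $\partial_*G$ is the Morse boundary with the direct limit topology [CS, Cor].

**Theorem.** *Let $(G,\mathcal P)$ be a relatively hyperbolic pair, where $G$ is finitely generated and $\mathcal P$ is a nonempty finite collection of finitely generated subgroups. Suppose that the Bowditch boundary is homeomorphic to $S^{n-1}$, with $n\ge3$. Suppose also that each $P\in\mathcal P$ is virtually nilpotent or has empty Morse boundary. Then, for every abelian group $A$:*

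1. *$\check H^i(\partial_*G;A)=0$ for all $i\ne n-2$;*
2. *$\check H^{n-2}(\partial_*G;A)$ contains $\bigoplus_{\mathbb N}A$. If $A$ is a field, the embedding is linear, so this space is infinite dimensional.*

This applies in particular to fundamental groups of cusped hyperbolic $n$-manifolds.

**Previous results.** Charney, Cordes and Sisto [CCS] determined the Morse boundary of cusped hyperbolic $3$-manifold groups. The best previous result in general dimension is due to Fioravanti, Karrer, Sisto and Zbinden [FKSZ, Theorems 1 and 2]. For virtually nilpotent peripherals, they proved (1) for $1\le i\le n-3$ with $A$ a principal ideal domain, and (2) with $A$ a field of characteristic $0$.

I know of no other proof of their theorem. Theirs develops a theory of discrete chains and super-refinements, and proves quantitative filling results using the geometry of nilpotent Lie groups. It then detours the fillings around parabolic points and subdivides them compatibly with the direct limit topology.

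**What is new.** The proof below needs none of those steps. The Morse boundary is the direct limit of compact sets $S^{n-1}\setminus U_t$, where $U_t$ is a union of shadows of horoballs. We work with the open sets $U_t$. A short induction shows that, for $t$ much larger than $s$, every compact connected subset of $U_t$ lies in a disc contained in $U_s$ (Section 3). Alexander duality and the Milnor sequence then give the cohomology (Section 4).

The statement is also stronger. Vanishing above degree $n-2$ and non-vanishing over $\mathbb Z$ answer Questions 2 and 3 of [FKSZ]. Nilpotence is used only to ensure that the peripherals have empty Morse boundary.

**Credit.** The direct limit description of $\partial_*G$ comes from [CCS, Proposition 6.4] and [FKSZ, Proposition 3.1]; see [ADT] for an analogue for subgroups. We prove it in Section 5, so nothing from those papers is assumed. The separation estimate (4) and the use of group elements to rescale shadows have counterparts in [MS]. Absorbing small sets into larger ones, as in Lemma 2, is a familiar device in dimension theory; compare the saturated unions of [BD].

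## 2. Setting

Write $\mathcal P=\{P_i\}$. Let $(\Gamma,d_\Gamma)$ be the Cayley graph of $G$ for a finite generating set containing a generating set of each $P_i$.

The *cusped space* $(Y,d)$ of [GM] is obtained from $\Gamma$ by attaching a *horoball* to each coset $gP_i$. The horoball has vertices $(v,k)$, with $v\in gP_i$ and $k\ge0$, and $(v,0)$ is identified with $v$. Edges join $(v,k)$ to $(v,k+1)$, and join $(v,k)$ to $(w,k)$ when $v^{-1}w$ is nontrivial of length at most $2^k$ in $P_i$. The graph $Y$ is locally finite and hyperbolic, and $S=\partial Y$ is the Bowditch boundary. Our base point is $o=1\in G$.

The vertical rays of a horoball converge to a common *parabolic point*, and different horoballs give different points. Let $\Pi\subset S$ be the set of parabolic points, and let $p_i$ be the one corresponding to the coset $P_i$. Each $P_i$ is infinite, since otherwise $p_i$ would be isolated in $S$. The set $\Pi$ is dense in $S$, hence infinite, and $P_i$ acts properly and cocompactly on $S\setminus\{p_i\}$ [Bow].

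Write $(x|y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$, and omit $w$ when $w=o$. For $\xi,\eta\in S$ put
$$(\xi|\eta)_w=\liminf_{x\to\xi,\ y\to\eta}(x|y)_w\qquad(x,y\in Y).$$
We use the standard properties of this product [BS, §2.2]. There is an integer $\delta\ge1$ such that
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta \tag{1}$$
for all triples in $Y$ and all triples in $S$. If $x_k\to\xi$ and $y_k\to\eta$, then
$$(\xi|\eta)_w\le\liminf_k\,(x_k|y_k)_w\le(\xi|\eta)_w+2\delta. \tag{2}$$
The sets $\{\eta\in S:(\xi|\eta)>t\}$ form a neighbourhood basis at $\xi$. They are open, because a function defined as a lower limit is lower semicontinuous.

For $p\in\Pi$, choose a point $g_p$ of the corresponding coset that minimises $\ell_p:=d(o,g_p)$. A path from $o$ into the horoball of $p$ must meet this coset. Hence every vertex $(v,k)$ of that horoball satisfies
$$d(o,(v,k))\ge\ell_p+k,\qquad\text{with equality if }v=g_p. \tag{3}$$
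If $p\ne q$, a path from $(g_p,k)$ to $(g_q,k)$ must meet $\Gamma$, so it has length at least $2k$. By (2) and (3),
$$(p|q)\le\tfrac12(\ell_p+\ell_q)\qquad\text{for distinct }p,q\in\Pi. \tag{4}$$

For integers $t\ge0$, define the *shadows* $V_p(t)$ and the sets $U_t$, $X_t$ by
$$V_p(t)=\{\xi\in S:(p|\xi)>\ell_p+t\},\qquad U_t=\bigcup_{p\in\Pi}V_p(t),\qquad X_t=S\setminus U_t .$$
The sets $U_t$ are open, decrease with $t$, and contain $\Pi$. The sets $X_t$ are compact and increase with $t$. Let $X=\varinjlim X_t$ be their union with the direct limit topology.

## 3. Connected unions of shadows lie in discs

A *disc* is an open subset of $S$ homeomorphic to $\mathbb R^{n-1}$.

**Lemma 1.** *For every $s$ there is $t$ such that, for every $p\in\Pi$, some disc $D_p$ satisfies $V_p(t)\subset D_p\subset V_p(s)$.*

*Proof.* Let $g=g_p$, so that $p=gp_i$ for some $i$. Since $\ell_{p_i}=0$, we have $gV_{p_i}(t)=\{\xi:(p|\xi)_g>t\}$. We claim that for all $t\ge0$,
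$$gV_{p_i}(t+3\delta)\subset V_p(t)\subset gV_{p_i}(t). \tag{5}$$
Expanding the Gromov products gives, for $x,y\in Y$,
$$(x|y)=\ell_p+(x|y)_g-(o|x)_g-(o|y)_g .$$
Gromov products are nonnegative, so the second inclusion in (5) follows.

For the first, suppose $(p|\xi)_g>t+3\delta$. Take $x_k=(g,k)$ and $y_k\to\xi$. By (3), $(o|x_k)_g=0$. For large $k$ we have $(x_k|y_k)_g>\delta$, so (1) forces $(o|y_k)_g\le\delta$. The identity above and (2) now give
$$(p|\xi)\ge\ell_p+(p|\xi)_g-3\delta>\ell_p+t.$$
This proves (5).

For each of the finitely many $i$, choose a disc $E_i$ with $p_i\in E_i\subset V_{p_i}(s+3\delta)$. Choose $t$ such that $V_{p_i}(t)\subset E_i$ for all $i$. By (5), we can take $D_p=g_pE_i$. ∎

**Lemma 2.** *Let $t\ge2\delta$. Every nonempty compact connected set $K\subset U_{t+2\delta}$ lies in a single shadow $V_p(t)$.*

*Proof.* Put $W_q=V_q(t+2\delta)$. Regard $\Pi$ as a graph in which $q$ and $q'$ are adjacent when $W_q\cap W_{q'}\ne\emptyset$. The set $K$ lies in $W_F:=\bigcup_{q\in F}W_q$ for some finite connected subgraph $F$. We show by induction on $|F|$ that
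$$W_F\subset V_p(t),\quad\text{where $p\in F$ minimises $\ell_p$.}$$

Certainly $W_p\subset V_p(t)$. Let $F'$ be a component of $F\setminus\{p\}$. By induction, $W_{F'}\subset V_q(t)$ for some $q\in F'$. It suffices to show that $V_q(t)\subset V_p(t)$.

Since $F$ is connected, there is a point $\xi\in W_p\cap V_q(t)$. By (4), (1) and $\ell_q\ge\ell_p$,
$$\tfrac12(\ell_p+\ell_q)\ge(p|q)\ge\min\{(p|\xi),(\xi|q)\}-\delta>\ell_p+t-\delta\ge\ell_p+\delta .$$
Thus $\ell_q>\ell_p+2\delta$. So for any $\eta\in V_q(t)$, each of $(p|\xi)$, $(\xi|q)$ and $(q|\eta)$ exceeds $\ell_p+t+2\delta$. Applying (1) twice gives $(p|\eta)>\ell_p+t$, as required. ∎

**Corollary 3.**

(a) *For every $s$ and all sufficiently large $t$, each compact connected subset of $U_t$ lies in a disc $D\subset U_s$ that contains a parabolic point.*

(b) *Any two distinct parabolic points lie in different path components of $U_t$ for all sufficiently large $t$.*

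*Proof.* Part (a) combines Lemmas 1 and 2. For (b), let $t\ge2\delta$ and suppose that a path in $U_{t+2\delta}$ joins distinct points $q,q'\in\Pi$. By Lemma 2 the path lies in some $V_p(t)$, so $(q|q')>t-\delta$ by (1). Since $(q|q')$ is finite, this bounds $t$. ∎

## 4. The cohomology of $X$

All coefficients are in $A$. By Corollary 3(b), $U_t\ne S$ for large $t$. We discard the finitely many indices for which $X_t$ is empty.

We use the following form of Milnor's exact sequence [Mil]. It holds for any increasing sequence of nonempty compact subsets of a Hausdorff space.

**Lemma 4.** *For each $i$ there is an exact sequence*
$$0\to{\varprojlim_t}^1\,\check H^{i-1}(X_t)\to\check H^i(X)\to\varprojlim_t\check H^i(X_t)\to0 .$$

*Proof.* The space $X$ is Hausdorff, since it injects continuously into $S$. It is normal, since a function separating two disjoint closed sets can be built on the successive $X_t$ by Tietze's theorem. Being also $\sigma$-compact, $X$ is paracompact.

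On a paracompact Hausdorff space, unreduced Čech cohomology is computed by the global sections of any soft resolution of the constant sheaf. Moreover, soft sheaves restrict to soft sheaves on closed subsets [God, Chapter II, §§3–5].

Take such a resolution on $X$. Let $C$ and $C_t$ be its complexes of sections over $X$ and $X_t$; these compute the cohomology of $X$ and $X_t$. The restrictions $C_{t+1}\to C_t$ are onto, by softness. A section is a map into the étalé space, so it is continuous on $X$ exactly when it is continuous on every $X_t$. Hence $C=\varprojlim C_t$, and
$$0\to C\to\prod_tC_t\xrightarrow{\ 1-\text{shift}\ }\prod_tC_t\to0$$
is exact. Its long exact sequence gives the unreduced statement. Splitting off the cohomology of a base point gives the reduced one. ∎

Recall that $\varprojlim^1$ vanishes for a tower of abelian groups $(M_t)$ that is *Mittag-Leffler*, meaning that for each $s$ the images of $M_t\to M_s$ stabilise as $t\to\infty$ [Wei, Proposition 3.5.7].

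**Proposition 5.** *Conclusions (1) and (2) of the Theorem hold for $X$ in place of $\partial_*G$.*

*Proof.* For any nonempty proper compact subset $K$ of $S\cong S^{n-1}$, Alexander duality gives $\check H^i(K)\cong\tilde H_{n-2-i}(S\setminus K)$, naturally with respect to inclusions [Bre, §VI.8]. So we have isomorphisms of towers
$$\check H^i(X_t)\cong\tilde H_{n-2-i}(U_t).$$
Fix $s$, let $t\ge s$ be large enough for Corollary 3(a), and consider the map $\tilde H_j(U_t)\to\tilde H_j(U_s)$.

*If $j\ne0$, this map is zero.* For $j<0$ the groups vanish. For $j>0$, a singular $j$-cycle in $U_t$ is a sum of cycles with compact connected supports. Each of these lies in a disc in $U_s$, and so bounds in $U_s$.

*If $j=0$, its image is independent of $t$.* Let $Z$ be the group of finite formal sums $\sum_{p\in\Pi}a_p\,p$ with $a_p\in A$ and $\sum a_p=0$. Every point of $U_t$ can be joined in $U_s$ to a parabolic point, and $\Pi\subset U_t$. So the image of the map equals the image of $Z$ in $\tilde H_0(U_s)$.

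All these towers are therefore Mittag-Leffler, and Lemma 4 gives
$$\check H^i(X)\cong\varprojlim_t\tilde H_{n-2-i}(U_t).$$
This is zero for $i\ne n-2$.

For $i=n-2$, the natural map $Z\to\varprojlim\tilde H_0(U_t)$ is injective. Indeed, by Corollary 3(b), any finitely many parabolic points lie in pairwise different path components of some $U_t$. Since $\Pi$ is countably infinite, $Z\cong\bigoplus_{\mathbb N}A$. All the maps are linear when $A$ is a field. ∎

## 5. The space $X$ is the Morse boundary

A quasi-geodesic is *$N$-Morse* if every $(\lambda,\epsilon)$-quasi-geodesic with endpoints on it lies in its $N(\lambda,\epsilon)$-neighbourhood. Let $\mathcal R_N$ be the space of $N$-Morse geodesic rays in $\Gamma$ from $o$, with the topology of locally uniform convergence. Let $\partial^N$ be its quotient by the relation of finite Hausdorff distance. By definition, $\partial_*G=\varinjlim_N\partial^N$.

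In a locally finite graph, a convergent sequence of geodesics from a fixed vertex agrees with its limit ray on longer and longer initial segments. So such a limit of $N$-Morse segments or rays is $N$-Morse. In particular, $\mathcal R_N$ and $\partial^N$ are compact.

We use four standard facts.

**(F1)** A quasi-geodesic segment with endpoints near a Morse quasi-geodesic is Hausdorff close to a subsegment of it, and is itself Morse. The resulting bounds depend only on the given ones. (See [CS, §2] and [Cor, §2].)

**(F2)** Quasi-geodesics in $Y$ are uniformly Hausdorff close to geodesics. There is $C\ge1$ such that, if $c$ is a geodesic in $Y$ and $d(x,y)\le d(x,c)$, then nearest points to $x$ and $y$ on $c$ are at most $C$ apart. (These hold in any proper hyperbolic geodesic space; see [BH, III.H.1 and III.Γ.3].)

**(F3)** Each $P_i$ is undistorted in $G$ [Osi, Lemma 5.4]. Let $\hat\Gamma$ be obtained from $\Gamma$ by joining any two points of a common peripheral coset by an edge. The vertices of a geodesic of $\hat\Gamma$ are uniformly $d_\Gamma$-close to any geodesic of $\Gamma$ with the same endpoints [Hru, Lemma 8.8].

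**(F4)** A one-ended finitely generated virtually nilpotent group has empty Morse boundary. Indeed, it satisfies a law, so its asymptotic cones have no cut points [DS, §6], whereas a Morse geodesic produces cut points [DMS, Proposition 3.24].

Each $P_i$ acts properly and cocompactly on $S\setminus\{p_i\}\cong\mathbb R^{n-1}$, so it is one-ended. By (F4), under either hypothesis of the Theorem, no $P_i$ contains a Morse ray.

The *depth* of a vertex of $Y$ is its distance to $G$. The depth of a ray is the supremum of the depths of its vertices.

**Lemma 6.** *Let $c$ be a geodesic ray in $Y$ from $o$ to $\xi$. If $\xi\in X_t$, then $c$ has depth at most $t+3\delta$. If $\xi\notin X_t$, then $c$ has depth at least $t-4\delta$.*

*Proof.* Suppose $c$ passes through a vertex $x=(v,m)$ of the horoball of $p$. By (3), for large $k$, both $(x\,|\,(v,k))$ and $(x\,|\,c(k))$ are at least $\ell_p+m$. By (1) and (2), $(p|\xi)\ge\ell_p+m-3\delta$. If $\xi\in X_t$, this gives $m\le t+3\delta$.

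Now suppose $\xi\in V_p(t)$, and put $r=\ell_p+t$. For large $k$, consecutive terms of the sequence
$$c(r),\quad c(k),\quad (g_p,k),\quad (g_p,t)$$
have Gromov product at least $r$. By (1), the first and last terms have product at least $r-2\delta$. Both are at distance $r$ from $o$, so they are at most $4\delta$ apart. Hence $c(r)$ has depth at least $t-4\delta$. ∎

**Lemma 7.**

(a) *For every $N$ there is $L$ such that $d\le d_\Gamma\le Ld$ on the vertices of each $\gamma\in\mathcal R_N$.*

(b) *For every $m$ there is $N$ such that each geodesic ray $c$ in $Y$ from $o$ of depth at most $m$ has the same endpoint in $S$ as some ray in $\mathcal R_N$.*

*Proof.* (a) The inequality $d\le d_\Gamma$ is clear. Join two vertices of $\gamma$ by a geodesic in $\hat\Gamma$. Suppose consecutive vertices $u,v$ of this geodesic lie in a coset $gP_i$. Let $\sigma$ be a geodesic from $u$ to $v$ in that coset's copy of the Cayley graph of $P_i$.

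By (F3), $\sigma$ is a uniform quasi-geodesic of $\Gamma$ with endpoints uniformly close to $\gamma$. By (F1) it is Morse in $\Gamma$. Since $P_i$ is undistorted, $\sigma$ is $N'$-Morse in $P_i$, where $N'$ depends only on $N$.

The $N'$-Morse geodesic segments in $P_i$ have bounded length. Otherwise, translating them to start at $1$ and taking a limit would give a Morse ray. So $d_\Gamma(u,v)\le L$ for some $L=L(N)\ge1$. Summing along the geodesic gives $d_\Gamma\le Ld_{\hat\Gamma}$ on $\gamma$. Finally, $d_{\hat\Gamma}\le d$ on $G$, because an excursion into a horoball can be replaced by at most one edge of $\hat\Gamma$.

(b) Let $a_k\in G$ be the vertex vertically below $c(k)$. Then
$$d(a_k,c(k))\le m,\qquad d_\Gamma(a_k,a_{k+1})\le2^m,\qquad d_\Gamma(a_k,a_l)\ge|k-l|-2m.$$
So $a=(a_k)$ is a quasi-geodesic in $\Gamma$. We show that it is Morse, with gauge depending only on $m$.

Let $\beta$ be a quasi-geodesic in $\Gamma$ with endpoints on $a$. After a bounded perturbation [BH, III.H.1.11], $\beta$ is an edge path in which every subpath, with endpoints $x,y$ say, has length at most $\lambda d_\Gamma(x,y)+\lambda$. Here $\lambda\ge1$ depends only on the original quasi-geodesic constants.

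Fix an integer $R\ge2^{m+1}\lambda C$, and note that $R>m$. Since $Y$ is locally finite, there is $B$ such that points of $G$ at $d$-distance at most $R+m$ are at $d_\Gamma$-distance at most $B$. Thus each vertex of $\beta$ within $d$-distance $R$ of $c$ is within $d_\Gamma$-distance $B$ of $a$.

Every other vertex of $\beta$ lies on a subpath that stays at $d$-distance at least $R$ from $c$, and whose endpoints $x,y$ are at distance exactly $R$. Let $T$ be its length, and let $c(k),c(l)$ be nearest points to $x,y$. Cutting the subpath into pieces of length at most $R$ and using (F2) gives $|k-l|\le C(T/R+1)$. Therefore
$$T\le\lambda\big(2B+2^mC(T/R+1)\big)+\lambda\le T/2+\lambda(2B+2^mC+1).$$
This bounds $T$ in terms of $m$ and $\lambda$, so $a$ is uniformly Morse.

By (F1), geodesics of $\Gamma$ from $o$ to $a_k$ are $N$-Morse for some $N=N(m)$ and stay uniformly close to $a$. A subsequence converges to the required ray. ∎

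**Proposition 8.** *The Morse boundary $\partial_*G$ is homeomorphic to $X$.*

*Proof.* By Lemma 7(a) and (F2), each $\gamma\in\mathcal R_N$ lies within Hausdorff distance $m=m(N)$ of a geodesic ray of $Y$ from $o$. So $\gamma$ has an endpoint in $S$. The endpoint depends continuously on $\gamma\in\mathcal R_N$: if two such rays share a long initial segment, the corresponding geodesics of $Y$ pass within $m$ of a common point far from $o$.

Two Morse rays have the same endpoint exactly when they are at finite Hausdorff distance in $Y$. By local finiteness of $Y$, this is equivalent to being at finite Hausdorff distance in $\Gamma$. So taking endpoints defines an injection $\iota:\partial_*G\to S$. It is continuous on each compact space $\partial^N$, and hence embeds $\partial^N$ in $S$.

The geodesic ray of $Y$ associated with $\gamma\in\mathcal R_N$ has depth at most $m(N)$. By Lemma 6, each $\iota(\partial^N)$ therefore lies in some $X_t$. Conversely, by Lemmas 6 and 7(b), each $X_t$ lies in some $\iota(\partial^N)$. These two directed families of subspaces of $S$ are mutually cofinal, so they have the same direct limit. ∎

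Propositions 5 and 8 together prove the Theorem. ∎
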